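\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\Sp}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}
\newcommand{\blk}[1]{\langle #1\rangle}
\newcommand{\Proof}{\medskip\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}

\title{Path generating transforms in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\widehat{sl}(n)$ analogue of the length-$L$
Forrester--Baxter paths, for all co-prime $0<p<p'$, all $2\le n<p'$, and
arbitrary endpoints. Two transforms turn their generating function into
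an explicit sum over $(n-1)(p'-n-1)$ integers and a set of boundary data
whose size is bounded independently of $L$. Every term is positive for
every $q>0$, and has non-negative coefficients after division by
$(q;q)_L$.

As an application, we obtain a multiple sum with manifestly non-negative
coefficients for every character of every $W_n$ minimal model.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}

The one-point functions of the Forrester--Baxter models \cite{fb} are
limits of generating functions of weighted paths. These generating
functions have simple alternating-sign expressions. Foda, Lee, Pugai and
Welsh \cite{flpw} used path transforms to derive the constant-sign
expression of Berkovich and McCoy \cite{bm}, which holds for one special
pair of endpoints in each model. They expected that models based on
$\widehat{sl}(n)$ could also be treated. We treat those models here,
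with no restriction on the endpoints. Our transforms act on generating
functions and difference operators, and differ from those of
\cite{flpw}.

\subsection{Earlier work}

For $n=2$, the restriction on the endpoints was relaxed in \cite{bms}
and removed by Welsh \cite{welsh}.

For general $n$, the connection between the non-unitary lattice models
and the $W_n$ minimal models goes back to Nakanishi \cite{nak}. The
closest result at finite length is that of Schilling and Shimozono
\cite{ss}. It concerns the unitary weighting $p=p'-1$ (equivalently,
after $q\to q^{-1}$, the case $p=1$), with one endpoint at the
vacuum.\footnote{For a general second endpoint, their description by
rigged configurations is positive, while their multiple sum contains
signs.} For characters with $p=n$, multiple sums were found in
\cite{asw,warnaar} when $n=3$. Recently Huang, Lau and Ono \cite{hlo}
proved one for the balanced character of each model with $p=n$. We know
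of no earlier constant-sign multiple sum for the finite paths with
arbitrary endpoints when $1<p<p'-1$ and $2<n<p'-2$.

\subsection{Purpose}

We prove the following.

\begin{enumerate}
\item For all $n,p,p'$ and all endpoints, the path generating function
$\chi(L)$ is a sum of terms of the form
$$
q^{\rm quadratic}\;
\frac{(1-q)(1-q^2)\cdots(1-q^L)}{(1-q^{d_1})\cdots(1-q^{d_L})}
\times(\mbox{Gaussian polynomials in }q^{p'}),
$$
with explicit $d_i>0$ (Theorem \ref{FinThm}). The number of summation
variables does not grow with $L$.
\item Every character of every $W_n$ minimal model has a multiple sum
expression whose coefficients are manifestly non-negative (Theorem
\ref{InfThm} and Lemma \ref{PiLem}).
\end{enumerate}

The first expression is constant-sign in two senses: its terms are
positive for every real $q>0$, and the terms of $\chi(L)/(q;q)_L$ have
non-negative coefficients. One would like more, namely that the terms of
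$\chi(L)$ be polynomials with non-negative coefficients, as they are in
\cite{bm,flpw}. We do not obtain this. Our terms are rational functions,
and for $n=2$ our expressions are different from those of
\cite{bm,welsh}.

\subsection{Organisation}

The paths are defined in \S1. The $\T$-transform of \S2 moves their
starting point. The $\Sp$-transform of \S3 splits a power of a
difference operator into two. Iterating it in \S4 converts an
alternating sum into a sum over flows on a grid. The two theorems are
proved in \S5. Appendix A derives the alternating-sign expression from
which we start.

Throughout, $\N$ contains $0$, $K=\mathbb Q(q)$, and
$$
t=q^{p'},\qquad (y;z)_k=\prod_{s=0}^{k-1}(1-yz^s),\qquad (y)_k=(y;t)_k,
\qquad \qb{k}{A}=\frac{(t)_k}{(t)_A(t)_{k-A}}.
$$
The sum of the entries of a vector $d$ is denoted $|d|$.

\section{Paths}

\subsection{Definitions}

Fix co-prime $0<p<p'$, and $2\le n<p'$. A {\it height} is a vector
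$\ba\in\Z^n$ with
$$a_1<a_2<\cdots<a_n<a_1+p'.$$
An integer is {\it occupied} in $\ba$ if it is congruent modulo $p'$ to
some $a_i$, and {\it vacant} otherwise. If $j$ is occupied and $j+1$ is
vacant, let $U_j\ba$ be the height obtained by adding $1$ to the entry
congruent to $j$. Otherwise let $U_j\ba=0$.

A {\it path} $h$ from $\ba$ to $\bb$ is a sequence of heights
$\ba=h_0,h_1,\ldots,h_L=\bb$ with $h_i=U_{j_i}h_{i-1}$. Thus
$L=|\bb|-|\ba|$, which we assume to be non-negative. We call $j_i$,
taken modulo $p'$, the {\it label} of the $i$th segment. As a boundary
condition, we fix one further label $j_{L+1}=c$.

\subsection{Forrester--Baxter weights}

With $\{\cdot\}$ denoting the fractional part, the Forrester--Baxter
weight of $h$ is
\begin{equation}\label{FBwt}
\sum_{i=1}^L iH_i,\qquad H_i=\{p(j_{i+1}-j_i)/p'\}.
\end{equation}
For $n=2$, identify a height with the integer $a_2-a_1$. Inspection of
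the four vertices shows that the local weight of \cite{flpw} satisfies
$$
c_{FB}(h_{i-1},h_i,h_{i+1})=H_i-\frac{p}{2p'}
+G(h_{i-1})-2G(h_i)+G(h_{i+1}),
$$
where $4G(s)=(1-p/p')s^2-s$. So for $n=2$, (\ref{FBwt}) is the weight
used there, up to a term that depends only on $L$ and the boundary
conditions.

Put $\theta_j=\{p(c-j)/p'\}$, and call the $i$th vertex {\it scoring} if
$\theta_{j_i}<\theta_{j_{i+1}}$. The $L$th vertex is never scoring. The
number $H_i-\theta_{j_i}+\theta_{j_{i+1}}$ is $1$ at scoring vertices and
$0$ elsewhere. Hence (\ref{FBwt}) equals
$wt(h)+\sum_{i=1}^L\theta_{j_i}$, where
$$wt(h)=\sum_{i\ \rm scoring}i.$$
The multiset of labels depends only on $\ba$ and $\bb$. We may therefore
normalise the generating function as
$$
\chi^{p,p'}_{\ba,\bb,c}(L)=\sum_h q^{wt(h)}.
$$
It is unchanged on adding a common integer to $c$ and to all entries of
$\ba$ and $\bb$, and it depends only on $c$ modulo $p'$. Without loss of
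generality, we take $c=0$ from now on.

\subsection{Parities and the alternating-sign expression}

Define
$$
r(j)=\lceil p(j-1)/p'\rceil,\qquad \epsilon_j=r(j+1)-r(j)\in\{0,1\}.
$$
Since $\theta_j-\theta_{j-1}=\epsilon_j-p/p'$, we have $\epsilon_j=1$
exactly when $\theta_{j-1}<\theta_j$. The $\epsilon_j$ play the part of
the band parities of \cite{flpw}. They have period $p'$, with
$\epsilon_0=0$ and $\epsilon_1=1$.

Let $x=(x_j)_{j\in\Z}$ consist of distinct non-zero elements of $K$ with
$x_{j+p'}=tx_j$. Put $\Phi(a,b)=0$ for $b<a$, and
\begin{equation}\label{PhiDef}
\Phi(a,b)=\prod_{j=a}^{b-1}\frac{(q^j/x_a)^{\epsilon_j}}{1-x_{j+1}/x_a}
\qquad(b\ge a).
\end{equation}
Writing $[\zeta^0]$ for the constant term, set
\begin{equation}\label{FDef}
\hat\Phi(a,b)=\sum_{d\in\Z}\Phi(a,b+p'd)\zeta^d,\qquad
F(\ba,\bb;x)=[\zeta^0]\det_{1\le i,k\le n}\hat\Phi(a_i,b_k).
\end{equation}
We also set $F(\ba,0;x)=0$. Note that
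\begin{equation}\label{Period}
\hat\Phi(a,b+p')=\zeta^{-1}\hat\Phi(a,b).
\end{equation}
The next lemma is proved in Appendix A.

\begin{lemma}\label{DetLem}
If $x_j=q^j$, then $\chi^{p,p'}_{\ba,\bb,0}(L)=(q;q)_L\,F(\ba,\bb;x)$.
\end{lemma}

\subsection{Characters}

Let $p\ge n$. The normalised characters of the $W_n$ minimal model with
parameters $p,p'$ are (see \cite{arakawa,fw})
\begin{equation}\label{CharDef}
\chi^{p,p'}_{\br,\ba}=\frac{\Theta}{(q;q)_\infty^{n-1}},\qquad
\Theta=\sum_{\substack{d\in\Z^n\\|d|=0}}
q^{\frac12pp'd\cdot d-p\,d\cdot\ba+\ba\cdot\br}
\det_{i,k}\bigl(q^{(p'd_i-a_i)r_k}\bigr).
\end{equation}
Here $\ba$ is a height, and $\br\in\Z^n$ satisfies
$r_1<\cdots<r_n<r_1+p$. Adding a common integer to the $r_k$ does not
change $\Theta$. Each of these characters is a limit of path generating
functions (see Appendix A).

\section{The $\T$-transform}

Suppose that $\ba'=U_j\ba\ne0$. The {\it $\T$-transform}\footnote{This
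is a periodic version, with parities, of the type of recursion that
underlies Naruse's hook formula and its $q$-analogues \cite{mpp}.}
replaces $(\ba,x)$ by $(\ba',x')$, where $x'$ is obtained from $x$ by
exchanging $x_k$ and $x_{k+1}$ for all $k\equiv j$. Congruences are
modulo $p'$. Put $y=x_{j+1}/x_j$ and $\omega=q^j/x_j$, and define
\begin{equation}\label{RhoDef}
\rho_j(\bb;y,\omega)=\frac1{1-y}\times
\begin{cases}
\omega&\mbox{if }\epsilon_j=1,\\
y&\mbox{if $\epsilon_j=0$ and $j$ is occupied in }\bb,\\
1&\mbox{if $\epsilon_j=0$ and $j$ is vacant in }\bb.
\end{cases}
\end{equation}

\begin{lemma}\label{TLem}
$F(\ba,\bb;x)=\rho_j(\bb;y,\omega)\,F(\ba',\bb;x')+F(\ba',U_j\bb;x')$.
\end{lemma}

\Proof Put $\alpha=y^{1-\epsilon_j}$ and
$\beta=(1-y)\omega^{-\epsilon_j}$. For $b\equiv j$ and either parity,
\begin{equation}\label{Lin}
1-x_{b+1}z=\alpha(1-x_bz)+\beta(q^bz)^{\epsilon_j}.
\end{equation}
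Let $a$ be an entry of $\ba$ and $a'$ the corresponding entry of $\ba'$.
Then $a\not\equiv j+1$ and $x'_{a'}=x_a$. Put $\lambda=1/\beta$ if
$a\equiv j$, and $\lambda=1$ otherwise. With $\Phi'$ formed from $x'$,
we claim that
$$
\Phi(a,b)=\lambda\times
\begin{cases}
\Phi'(a',b)&\mbox{if }b\not\equiv j,\\
\alpha\Phi'(a',b)+\beta\Phi'(a',b+1)&\mbox{if }b\equiv j.
\end{cases}
$$
Both sides are $0$ if $b<a$, and $1$ if $b=a$. Let $b>a$. If $a\equiv j$,
then $\lambda$ is the first factor of (\ref{PhiDef}). The lists
$x_{a'+1},\ldots,x_b$ and $x'_{a'+1},\ldots,x'_b$ agree up to order,
except that when $b\equiv j$ the second has $x_{b+1}$ in place of $x_b$.
This settles the case $b\not\equiv j$. For $b\equiv j$, the claim is
(\ref{Lin}) at $z=1/x_a$, multiplied by
$\lambda\Phi'(a',b)/(1-x_b/x_a)$.

The same relations hold for $\hat\Phi$. Exactly one row of the
determinant (\ref{FDef}) acquires the factor $1/\beta$, and at most one
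column has $b_k\equiv j$. Expanding that column gives the two terms of
the lemma. If $j$ and $j+1$ are both occupied in $\bb$, the second
determinant has two proportional columns by (\ref{Period}), and so
vanishes.
\cqfd

\section{The $\Sp$-transform}

\subsection{Difference operators}

Let $X_1,\ldots,X_n$ be variables, let $T_i$ replace $X_i$ by $tX_i$, and
put $\Delta(X)=\prod_{i<k}(X_k-X_i)$. Let $V$ be the space of polynomials
in $u$ over $K$ of degree less than $n$, and put
$$
\lambda_i(u)=\prod_{k\ne i}\frac{u-X_k}{X_i-X_k}.
$$
For $g\in K(z)$, define $\E_u[g]=\sum_ig(X_i)\lambda_i(u)T_i$. We use the
following two operators on $K(X)\otimes\bigwedge V$:\footnote{For
monomial $g$, the $e[g]$ are among the operators of \cite{dfk}. The
interpolation form of $\E_u$ is modelled on Sklyanin's separation of
variables \cite{skl}.}
$$
e[g]=\E_0[g],\qquad \psi[g]=\sum_i g(X_i)\,\lambda_i\wedge T_i.
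$$
Thus $\psi[g]$ is obtained from $\E_u[g]$ by replacing each $u^s$ with
exterior multiplication by $u^s$. By Lagrange interpolation, if $g$ is a
polynomial of degree less than $n$ and $\varpi\in\bigwedge V$, then
\begin{equation}\label{Const}
e[g]\varpi=g(0)\varpi,\qquad \psi[g]\varpi=g\wedge\varpi.
\end{equation}

\begin{lemma}\label{RelLem}
We have $e[g]\psi[g]=\psi[g]e[g]$ and $\psi[g]^2=0$. Moreover, if
$P=e[g]$, $Q=e[zg]$, $\dot P=\psi[g]$ and $\dot Q=\psi[zg]$, then
$$
PQ=tQP,\qquad \dot PQ+tP\dot Q=t(\dot QP+tQ\dot P).
$$
\end{lemma}

\Proof Consider $\E_u[g]\E_{u'}[\tilde g]$. We omit factors that are
symmetric in $u,u'$ and independent of $g,\tilde g$. The coefficient of
$T_i^2$ is then $g(X_i)\tilde g(tX_i)$, and that of $T_iT_k$, for
$i\ne k$, is
$$
g(X_i)\tilde g(X_k)\frac{(u-X_k)(u'-tX_i)}{(X_i-X_k)(X_k-tX_i)}
+(i\leftrightarrow k).
$$
Antisymmetrising the displayed fraction in $u,u'$ gives
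$(u-u')/(X_i-X_k)$. Hence $\E_u[g]$ commutes with $\E_{u'}[g]$, which
proves the first two statements. Next,
$$(u-X_k)(u'-tX_i)-(u-X_i)(u'-tX_k)=(X_i-X_k)(u'-tu).$$
Therefore
$$
\E_u[g]\E_{u'}[zg]-t\,\E_u[zg]\E_{u'}[g]=(u'-tu)R(u,u'),
$$
with $R$ symmetric and polynomial in $u,u'$. At $(0,0)$ this gives
$PQ=tQP$. Its value at $(u,0)$ plus $t$ times its value at $(0,u)$ is
zero, which is the last relation.
\cqfd

\begin{lemma}\label{PowLem}
For $f,g_1,\ldots,g_n\in K(z)$ and $N\ge0$,
\begin{align}
\psi[g_1]\cdots\psi[g_n]\,1&=\frac{\det g_k(X_i)}{\Delta(X)}\;
u^0\wedge u^1\wedge\cdots\wedge u^{n-1},\label{Slater}\\
e[f]^N&=(t)_N\sum_{\substack{d\in\N^n\\|d|=N}}
\frac{\Delta(t^dX)}{\Delta(X)}
\prod_i\frac{\prod_{s=0}^{d_i-1}f(t^sX_i)}{\prod_k(tX_i/X_k)_{d_i}}\;T^d,
\label{Power}
\end{align}
where $t^dX=(t^{d_i}X_i)_i$ and $T^d=\prod_iT_i^{d_i}$.
\end{lemma}

\Proof Let $Ig=\sum_ig(X_i)\lambda_i$. The polynomial $T_iIg-Ig$ vanishes
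at $u=X_k$ for $k\ne i$, so it is a multiple of $\lambda_i$. By induction
on the number of factors, the left side of (\ref{Slater}) is thus
$Ig_1\wedge\cdots\wedge Ig_n$. This equals the right side.

For (\ref{Power}), use induction with $e[f]^N=e[f]^{N-1}e[f]$. On putting
$Z=t^dX$, comparison of the coefficients of $T^d$ reduces to Milne's
identity \cite{milne}
$$
\sum_i\frac{\prod_k(1-Z_i/X_k)}{\prod_{k\ne i}(1-Z_i/Z_k)}=1-t^N,
$$
in which the terms with $d_i=0$ vanish. It follows on summing the
residues of $z^{-1}\prod_k(1-z/X_k)/(1-z/Z_k)$.
\cqfd

\subsection{Splitting a block}

For $k\in\N$ and $\delta\in\{0,1\}$, we call
$\blk{g}_{k,\delta}=e[g]^k\psi[g]^\delta$ a {\it block}. By Lemma
\ref{RelLem}, adjacent blocks with the same $g$ merge by adding their
indices, and give zero if both have $\delta=1$.

For $A,B,\sigma,\tau\in\N$, with $k=A+B$ and $\delta=\sigma+\tau\le1$,
define
\begin{equation}\label{WDef}
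W_\epsilon(A,B,\sigma,\tau;y,\omega)=\qb{k}{A}\frac1{(y)_{k+\delta}}\times
\begin{cases}
y^{A+\sigma}\,t^{\binom A2+\delta A}&\mbox{if }\epsilon=0,\\
\omega^{k+\delta}\,t^{\binom B2+\tau k}&\mbox{if }\epsilon=1.
\end{cases}
\end{equation}
The {\it $\Sp$-transform} is the following expansion.\footnote{For
$\delta=0$ it is a non-commutative binomial theorem of the kind used by
Povolotsky \cite{pov}.}

\begin{lemma}\label{SLem}
Let $\xi,\gamma,w\in K$ with $\xi\gamma\ne0$ and $w\xi\notin t^{\Z}$. Put
$g_1=(1-z/\xi)g$ and $g_2=(1-wz)g$. Then
$$
\blk{(\gamma z)^\epsilon g}_{k,\delta}
=\sum_{\substack{A+B=k\\ \sigma+\tau=\delta}}(-1)^{A+\sigma}\,
W_\epsilon(A,B,\sigma,\tau;w\xi,\gamma\xi)\,
\blk{g_1}_{A,\sigma}\blk{g_2}_{B,\tau}.
$$
\end{lemma}

\Proof First work in the abstract algebra generated by $P,Q$ with
$PQ=tQP$. Put $y=w\xi$, $P_1=P-Q/\xi$ and $P_2=P-wQ$. On the component of
degree $k$, the linear map $Q^sP^{k-s}\mapsto t^{\binom s2}(\xi z)^s$ is
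injective. It sends $(P-c_1Q)\cdots(P-c_kQ)$ to
$\prod_i(1-c_it^{i-1}\xi z)$, and hence $P_1^AP_2^B$ to
$(z)_A(yt^Az)_B$. The two $q$-Chu--Vandermonde sums
\cite[(II.6), (II.7)]{gr} can be written
\begin{align*}
\sum_{A+B=k}(-1)^A\qb kA y^At^{\binom A2}(z)_A(yt^Az)_B&=(y)_k,\\
\sum_{A+B=k}(-1)^A\qb kA t^{\binom B2}(z)_A(yt^Az)_B
&=(y)_k\,t^{\binom k2}z^k.
\end{align*}
They express $P^k$ and $(\gamma Q)^k$ in terms of the $P_1^AP_2^B$, and
this is the case $\delta=0$.

Now send a word $R_1\cdots R_k$ in $P,Q$ to the operator
$\sum_st^{s-1}R_1\cdots\dot R_s\cdots R_k$. By Lemma \ref{RelLem}, this
defines a linear map $\partial$ on the abstract algebra. With
$[k]=(1-t^k)/(1-t)$, the same lemma gives
$\partial P^k=[k]P^{k-1}\dot P$, likewise for $Q$, and
$$
\partial(P_1^AP_2^B)=[A]\,\blk{g_1}_{A-1,1}\blk{g_2}_{B,0}
+t^A[B]\,\blk{g_1}_{A,0}\blk{g_2}_{B-1,1}.
$$
Apply $\partial$ to the identity already proved in degree $k+1$, and
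divide by $[k+1]$. The result is the case $\delta=1$.
\cqfd

\section{Flows and strands}

\subsection{Basic definitions}\label{FlowSec}

Consider the grid of cells $v=(i,j)$ with $1\le i\le n$ and
$1\le j\le\ell$, drawn as a matrix. The {\it label} of $v$ is
$\kappa(v)=i+j-1$.

A {\it flow} of size $N$ assigns $A_v,B_v\in\N$ to each cell, subject to
\begin{gather*}
A_{ij}+B_{ij}=A_{i+1,j}+B_{i,j+1}+N\delta_{in}\delta_{j\ell},\\
A_{1j}=0\quad(1\le j\le\ell),\qquad B_{i1}=0\quad(1<i\le n).
\end{gather*}
Terms outside the grid are zero. So $N$ particles travel from $(n,\ell)$
to $(1,1)$, with $A_v$ of them leaving $v$ upwards and $B_v$ leftwards.
A flow is determined by the $(n-1)(\ell-1)$ numbers $A_{ij}$ with
$i,j\ge2$. There are no flows of negative size.

Let $1\le b_1<\cdots<b_n\le n+\ell$. A {\it strand system} $\Gamma$ for
$\bb$ consists of one lattice path, or strand, for each $b_k>n$. The
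strand starts in the cell $(n,b_k-n)$ and moves upwards or leftwards
within the grid. It ends with a leftward step out of the first column,
in a row $i\notin\{b_1,\ldots,b_n\}$. No two strands share a
cell.\footnote{Up to a reflection, these are Kreiman's paths
\cite{kreiman} in a rectangle, whose complements are the excited
diagrams.} Put $\sigma_v=1$ if a strand leaves $v$ upwards, and
$\tau_v=1$ if a strand leaves $v$ leftwards. Otherwise these numbers are
zero.

Given parities $\epsilon_1,\ldots,\epsilon_{n+\ell-1}$ and parameters
$y_v,\omega_v$, define
\begin{equation}\label{ZDef}
Z_N(\bb)=\sum_{\Gamma}\ \sum_{\text{flows of size }N}\frac1{(t)_N}
\prod_vW_{\epsilon_{\kappa(v)}}(A_v,B_v,\sigma_v,\tau_v;y_v,\omega_v).
\end{equation}

\subsection{The summation}

In this subsection the parities are arbitrary, except that
$\epsilon_1=1$. Take non-zero $\xi_1,\ldots,\xi_n$ and
$\gamma_1,\ldots,\gamma_{n+\ell-1}$ in $K$, and
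$w_1,\ldots,w_\ell\in K$. Assume that no $w_j\xi_i$, and no
$\xi_i/\xi_k$ with $i\ne k$, lies in $t^{\Z}$. For $0\le i\le n$ and
$0\le j\le\ell$ with $i+j\ge1$, put
$$
f_{ij}(z)=\prod_{k=1}^{i+j-1}(\gamma_kz)^{\epsilon_k}\;
\frac{\prod_{k=i+1}^n(1-z/\xi_k)}{\prod_{k=1}^j(1-w_kz)}.
$$
Let $\phi_b=f_{b0}$ for $1\le b\le n$, let $\phi_b=f_{n,b-n}$ for
$n\le b\le n+\ell$, and let $f=f_{n\ell}$.

\begin{proposition}\label{SumProp}
Put $y_{ij}=w_j\xi_i$ and $\omega_{ij}=\gamma_{i+j-1}\xi_i$. For $N\ge0$,
\begin{equation}\label{SumEq}
Z_N(\bb)=(-1)^{(n-1)N}\sum_{\substack{d\in\N^n\\|d|=N}}
\det_{i,k}\phi_{b_k}(t^{d_i}\xi_i)\,
\prod_i\frac{\prod_{s=0}^{d_i-1}f(t^s\xi_i)}
{\phi_i(\xi_i)\prod_k(t\xi_i/\xi_k)_{d_i}}.
\end{equation}
\end{proposition}

Without strands, this is close to the moment formulae for polymers and
$q$-Whittaker processes \cite{bc}. The strands are what allow arbitrary
endpoints.

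\Proof We compute in two ways the value $\Omega$, at $X=\xi$, of
$$e[f]^N\psi[\phi_{b_n}]\cdots\psi[\phi_{b_1}]\,1.$$
Our assumptions ensure that all the functions below are regular at every
point $t^d\xi$.

The functions $\phi_1,\ldots,\phi_n$ are polynomials of degree less than
$n$, and $\phi_k(\xi_i)=0$ for $i>k$. Therefore
$$
\phi_1\wedge\cdots\wedge\phi_n
=\frac{\prod_i\phi_i(\xi_i)}{\Delta(\xi)}\,
u^0\wedge\cdots\wedge u^{n-1}\ne0.
$$
If $S$ denotes the right side of (\ref{SumEq}), Lemma \ref{PowLem} now
gives
\begin{equation}\label{Omega}
\Omega=(-1)^{(n-1)N}(t)_N\,S\;\phi_n\wedge\cdots\wedge\phi_1.
\end{equation}

For the second computation, we sweep the diagonals $i+j=s$, for
$s=n+\ell,\ldots,2$ in turn. Before the step $s$, we have a linear
combination of expressions
\begin{equation}\label{Stage}
\prod_{i+j=s}\blk{f_{ij}}_{k_{ij},\delta_{ij}}
\prod_{n<b_k<s}\psi[\phi_{b_k}]\;\varpi.
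\end{equation}
The first product is over cells, in order of increasing $i$. The second
is in order of decreasing $b_k$, and $\varpi$ is a wedge of some of
$\phi_1,\ldots,\phi_n$. The initial expression has this form, by
(\ref{Const}).

Apply Lemma \ref{SLem} to every block, taking
$(\xi,w,\gamma,\epsilon)=(\xi_i,w_j,\gamma_{s-1},\epsilon_{s-1})$. The
block at $(i,j)$ becomes a block for $f_{i-1,j}$ followed by one for
$f_{i,j-1}$. Blocks with the same function are then adjacent, and we merge
them. If $s-1=b_k>n$, then $\psi[\phi_{b_k}]$ merges with the rightmost
block, and this starts a strand. A term vanishes if two factors $\psi$
meet in one block.

Blocks can leave the grid in two ways.
\begin{itemize}
\item A block for $f_{0j}$ is leftmost. Unless it is empty, it kills the
term at $X=\xi$, because $f_{0j}$ vanishes at every $\xi_i$.
\item A block for $f_{i0}=\phi_i$ occurs only when $s=i+1\le n+1$, so it
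acts directly on $\varpi$. Since $\epsilon_1=1$, we have
$\phi_i(0)=\delta_{i1}$. By (\ref{Const}), each $e[\phi_i]$ acts as
$\delta_{i1}$, and $\psi[\phi_i]$ sends $\varpi$ to
$\phi_i\wedge\varpi$. This is zero if $i$ is one of the $b_k$.
\end{itemize}
We have thus restored the form (\ref{Stage}), with $s-1$ in place of $s$.

After the last step, the surviving terms are indexed by a flow of size
$N$, recording the factors $e$, and a strand system for $\bb$, recording
the factors $\psi$. Each carries the product of weights in (\ref{ZDef}),
and a sign for each upward step. The flow makes $(n-1)N$ upward steps. A
strand that ends in row $i$ makes $n-i$. When its $\phi_i$ is placed on
the left of $\varpi$, all of $\phi_{i+1},\ldots,\phi_n$ are already in
$\varpi$. Restoring decreasing order then takes $n-i$ transpositions,
which cancels the sign of the strand. Hence
$$
\Omega=(-1)^{(n-1)N}(t)_N\,Z_N(\bb)\;\phi_n\wedge\cdots\wedge\phi_1,
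$$
and comparison with (\ref{Omega}) completes the proof.
\cqfd

\section{Generating functions and character formulae}

\subsection{Constant-sign generating functions for paths}

Return to the parities of \S1, and put $\ell=p'-n$. After translating
$\ba$ and $\bb$ by a common multiple of $p'$, we may assume that
$n-p'<a_n\le n$. Then $a_i\le i$ for all $i$.

Extend the grid to the left by the {\it rim}, which consists of the cells
$(i,j)$ with $a_i-i<j\le0$. There are fewer than $2np'$ of them. For a
cell $v=(i,j)$ of the grid or the rim, put $\kappa(v)=i+j-1$. Define its
{\it hook} $\eta_v>0$ by requiring that $a_i+\eta_v$ be the
$(i+j-a_i)$th integer above $a_i$ that is vacant in $\ba$. Set
\begin{equation}\label{Spec}
y_v=q^{\eta_v},\qquad \omega_v=q^{\kappa(v)-a_i}.
\end{equation}

Order the rim by increasing $j$, and within a column by decreasing $i$.
Given a subset $D$ of the rim, visit the rim cells in this order while
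updating a height $\bb'$, which is initially $\bb$:
\begin{itemize}
\item at $v\in D$, replace $\bb'$ by $U_{\kappa(v)}\bb'$;
\item at $v\notin D$, record the factor
$\rho_{\kappa(v)}(\bb';y_v,\omega_v)$ of (\ref{RhoDef}).
\end{itemize}
Call $D$ {\it admissible} if $\bb'$ never becomes $0$, and let $\rho(D)$
be the product of the recorded factors. Let
$\pi(b_1,\ldots,b_n)=(b_2,\ldots,b_n,b_1+p')$. For admissible $D$, the
final $\bb'$ is uniquely of the form $\pi^{N(D)}\bb^D$, where
$N(D)\in\Z$ and the height $\bb^D$ has its entries in $\{1,\ldots,p'\}$.

\begin{theorem}\label{FinThm}
Let $0<p<p'$ be co-prime, let $2\le n<p'$, and let $\ba,\bb$ be any
heights with $L=|\bb|-|\ba|\ge0$, translated as above. Then
$$
\frac{\chi^{p,p'}_{\ba,\bb,0}(L)}{(q;q)_L}
=\sum_{D}\sum_\Gamma\sum_{(A,B)}\frac{\rho(D)}{(t)_{N(D)}}
\prod_{v}W_{\epsilon_{\kappa(v)}}(A_v,B_v,\sigma_v,\tau_v;y_v,\omega_v).
$$
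Here $D$ runs over the admissible subsets of the rim, $\Gamma$ over the
strand systems for $\bb^D$, and $(A,B)$ over the flows of size $N(D)$.
The product is over the $n\times(p'-n)$ grid, with the weights
(\ref{WDef}) and (\ref{Spec}).

Every summand is a power series in $q$ with non-negative coefficients.
After multiplication by $(q;q)_L$, it is a rational function that is
finite and positive for every $q>0$. The number of pairs $(D,\Gamma)$ is
bounded in terms of $p'$ alone.
\end{theorem}

\Proof Start from Lemma \ref{DetLem}. Read the rim cell $v=(i,j)$ as the
step that raises the $i$th entry from $\kappa(v)$ to $\kappa(v)+1$. In
the chosen order, these steps form a path from $\ba$ to
$\ba^*=(1,\ldots,n)$. Indeed, after column $j$ the entries are
$\max(a_i,i+j)$.

Apply Lemma \ref{TLem} along this path. Each $\T$-transform exchanges an
occupied site with a vacant one, and each carries its parameter along.
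So the $i$th entry keeps the parameter $q^{a_i}$, and meets the vacant
sites in their original order. At the cell $v$, the parameters of the
lemma are therefore $y_v$ and $\omega_v$. We obtain
$$
\frac{\chi^{p,p'}_{\ba,\bb,0}(L)}{(q;q)_L}
=\sum_D\rho(D)\,F(\ba^*,\pi^{N(D)}\bb^D;x),
$$
where now $x_i=q^{a_i}$ and $x_{n+j}/x_i=q^{\eta_{ij}}$ for all $(i,j)$
in the grid.

Write $N=N(D)$. By (\ref{Period}),
$$
F(\ba^*,\pi^{N}\bb^D;x)
=(-1)^{(n-1)N}\sum_{|d|=N}\det_{i,k}\Phi(i,b^D_k+p'd_i).
$$
Only $d\in\N^n$ contribute, so this vanishes if $N<0$. In Proposition
\ref{SumProp}, take $\xi_i=1/x_i$, $w_j=x_{n+j}$ and $\gamma_k=q^k$. The
hypotheses hold, and the cell parameters are those of (\ref{Spec}). For
$1\le b\le p'$ and $d\ge0$, we claim that
$$
\Phi(i,b+p'd)=\frac{\phi_b(t^d\xi_i)\prod_{s=0}^{d-1}f(t^s\xi_i)}
{\phi_i(\xi_i)\prod_k(t\xi_i/\xi_k)_d}.
$$
For $d=0$ and $b\le i$, both sides are $\delta_{bi}$. We continue by
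induction on $b+p'd$. The step from $b$ to $b+1$ follows from
$$\phi_{b+1}(z)/\phi_b(z)=(q^bz)^{\epsilon_b}/(1-x_{b+1}z).$$
In the step from $(b,d)=(p',d)$ to $(1,d+1)$, both sides are multiplied
by $1/(1-t^{d+1}x_1\xi_i)$, because $\epsilon_0=0$. This proves the
claim. Proposition \ref{SumProp} now gives
$F(\ba^*,\pi^N\bb^D;x)=Z_N(\bb^D)$, and the formula follows.

Each summand is a non-negative power of $q$ times Gaussian polynomials,
divided by factors $1-q^d$ with $d>0$. We count these factors. There are
$|\ba^*|-|\ba|-\#D$ in $\rho(D)$ and $N$ in $(t)_N$. The flow contributes
$(p'-1)N$. A strand that starts at $(n,b-n)$ and ends in row $i$ has
$b-i$ cells, so the strands contribute $|\bb^D|-|\ba^*|$. Since
$p'N+|\bb^D|=|\bb|+\#D$, the total is $L$. They can therefore be paired
with the $L$ factors of $(q;q)_L$, which gives positivity for all $q>0$.
The last statement holds because the rim and the grid have bounded size.
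\cqfd

For example, take $n=2$, $(p,p')=(2,5)$, $\ba=(1,2)$ and $\bb=(2,6)$. The
three paths have label sequences $23140$, $21340$ and $23410$, with
weights $1$, $3$ and $4$. There are no rim cells or strands, and $N=1$.
The three flows give
$$
q^5\frac{1-q}{1-q^3}+q\frac{(1-q)(1-q^4)}{(1-q^2)(1-q^3)}
+q^2\frac{1-q^4}{1-q^2}=q+q^3+q^4.
$$

Paths are equivalent to standard tableaux of cylindric skew shape. At
$q=1$, Theorem \ref{FinThm} is thus a hook formula for the number of
these tableaux. It is a finite sum, whereas the formula proposed in
\cite{st} is an infinite series.

\subsection{Character formulae}

The limit $L\to\infty$ is awkward to take in Theorem \ref{FinThm} term by
term. We reach the characters more easily by applying Proposition
\ref{SumProp} to a narrower grid. The outcome contains the product
$$
\Pi_\ba=\frac1{(q;q)_\infty^{n-1}}
\prod_{i<k}(q^{a_k-a_i})_\infty\,(q^{p'-a_k+a_i})_\infty.
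$$

\begin{lemma}\label{PiLem}
Let $p'/g$ be the least period of the set of integers occupied in $\ba$,
and put $z=q^{p'/g}$. Then $\Pi_\ba$ is a product of factors $1/(1-q^s)$
with $s>0$, multiplied by
$$
\begin{cases}
1&\mbox{if }g=1,\\
(-q;q^2)_\infty&\mbox{if $g=2$ and }p'=4,\\
\displaystyle\sum_{k\ge0}\frac{q^k}{(z;z)_k\,(z^{k+1}/q;z)_\infty}
&\mbox{otherwise.}
\end{cases}
$$
The same is true of $(t)_\infty^{n-1}\Pi_\ba$.
\end{lemma}

\Proof Let $\nu(s)$ be the number of occupied residues $j$ for which
$j+s$ is occupied. Then
$$
(t)_\infty^{n-1}\Pi_\ba=\prod_{s>0,\ p'\nmid s}(1-q^s)^{\nu(s)-n+1}.
$$
If $p'/g$ divides $s$, then $\nu(s)=n$. Together, these $s$ contribute
$(z;z)_\infty/(t)_\infty$. For all other $s$ we have $\nu(s)\le n-g$,
because $\nu(s)<n$ and both are multiples of $g$. This settles $g=1$.

Let $g\ge2$, and note that $p'/g\ge2$. If $g=p'/g=2$, the product is
$(q^2;q^4)_\infty/(q;q^2)_\infty=(-q;q^2)_\infty$. Otherwise its
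denominator contains $(q;z)_\infty(z/q;z)_\infty$. By the $q$-binomial
theorem, the quotient of $(z;z)_\infty$ by this is the stated sum.
\cqfd

Let $p>n$, and translate $\br$ so that $1\le r_1<\cdots<r_n\le p$. We sum
over arrays $\mathbf m$ of integers with
$$
m_{i1}\le m_{i2}\le\cdots\le m_{i,p-n}\qquad(2\le i\le n).
$$
Put $m_{ij}=0$ if $i\in\{1,n+1\}$ or $j=0$, and let
$\mu_{ij}=m_{ij}-m_{i+1,j}$. Let $\Gamma$ be a strand system for $\br$ in
the $n\times(p-n)$ grid, with $g_i$ cells in row $i$. Summing over the
cells of this grid, define
\begin{align*}
Q(\mathbf m,\Gamma)={}&\sum_{i,j}\Bigl(\tfrac12p'\mu_{ij}^2-a_i\mu_{ij}
+p'\tau_{ij}(m_{ij}-m_{i+1,j-1})\Bigr)\\
&+\sum_ia_i(r_i-i-g_i).
\end{align*}

\begin{theorem}\label{InfThm}
Let $2\le n<p<p'$ with $p,p'$ co-prime. For all labels $\br$ and $\ba$,
$$
\chi^{p,p'}_{\br,\ba}=\Pi_\ba\sum_\Gamma\sum_{\mathbf m}
\frac{q^{Q(\mathbf m,\Gamma)}}
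{\prod_{i=2}^n\prod_{j=1}^{p-n-1}(t)_{m_{i,j+1}-m_{ij}}}.
$$
\end{theorem}

\Proof In Proposition \ref{SumProp}, take $\ell=p-n+1$, $\bb=\br$,
$N=nM$, $\xi_i=q^{-a_i}$, $w_j=0$ and $\epsilon_k=\gamma_k=1$. Then
$f=z^p$, and $\phi_b$ is $z^{b-1}$ times a polynomial with constant term
$1$. We divide (\ref{SumEq}) by
$$
C_M=t^{pn\binom M2+M(|\br|-n)}\prod_i\xi_i^{pM+r_i-i},
$$
and let $M\to\infty$ coefficientwise.

On the right side, replace $d_i$ by $M+d_i$, so that $|d|=0$. The order
in $q$ of the resulting term is bounded below by $\frac12pp'd\cdot d$
minus a function of at most linear growth in $d$, uniformly in $M$. So
the limit may be taken termwise. By (\ref{CharDef}), it is
\begin{equation}\label{Lim}
\frac{\Theta}{\prod_{i<k}(1-\xi_i/\xi_k)\prod_{i,k}(t\xi_i/\xi_k)_\infty}
=\frac{\chi^{p,p'}_{\br,\ba}}{(t)_\infty^n\,\Pi_\ba}.
\end{equation}

On the left side, no strand enters column $\ell$, since $r_n\le p$. With
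$k_v=A_v+B_v$, the weight of a cell in row $i$ is
$$
\qb{k_v}{A_v}\,\xi_i^{k_v+\sigma_v+\tau_v}\,t^{\binom{B_v}2+\tau_vk_v}.
$$
The $B_v$ in each column sum to $nM$. We may thus write
$B_{i,j+1}=M+\mu_{ij}$ for $1\le j\le p-n$. Conservation of the flow
gives $A_{i,j+1}=m_{i,j+1}-m_{ij}$ for $1\le j<p-n$, and
$$
k_{ij}=\begin{cases}
(n-i+1)M+m_{i1}&\mbox{if }j=1,\\
M+m_{ij}-m_{i+1,j-1}&\mbox{if }1<j<\ell,\\
iM-m_{i+1,p-n}&\mbox{if }j=\ell.
\end{cases}
$$
So flows are indexed by arrays $\mathbf m$, and every array occurs once
$M$ is large.

We have $\sum_jk_{ij}=pM+\sum_j\mu_{ij}$ and
$$
\sum_v\binom{B_v}2=pn\binom M2+M\binom n2+\frac12\sum_{i,j}\mu_{ij}^2.
$$
A strand that starts at $(n,r_k-n)$ and ends in row $i$ contributes
$(r_k-n-1)+(n-i+1)=r_k-i$ to the coefficient of $M$ in
$\sum_v\tau_vk_v$. These contributions add up to
$|\br|-\binom{n+1}2$. The monomials in the cell weights therefore have
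product exactly $C_Mq^{Q(\mathbf m,\Gamma)}$.

The Gaussian polynomials in the first column equal $1$. Those in the last
column, together with $1/(t)_N$, give $1/\prod_i(t)_{B_{i\ell}}$, which
tends to $1/(t)_\infty^n$. Each of the others tends to $1/(t)_{A_v}$. The
quadratic part of $Q$ is positive definite, so the limit may again be
taken termwise. Comparison with (\ref{Lim}) proves the theorem.
\cqfd

For $p=n$, the grid has one column and carries a single flow. The same
argument then gives the known product
$\chi^{n,p'}_{\br,\ba}=(t)_\infty^{n-1}\Pi_\ba$ (see \cite{fw}). With
Lemma \ref{PiLem}, we have a manifestly non-negative expression for every
character (\ref{CharDef}).\footnote{That $\chi^{p,p'}_{\br,\ba}$ is a
product times a specialised $\widehat{sl}(n)$ character of level $p-n$
is a consequence of the Weyl--Kac formula. For $\br=(1,\ldots,n)$ there
are no strands, and the sum over $\mathbf m$ is a form of the known
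fermionic expression for the affine vacuum character \cite{hkkoty}.} For
instance, $n=2$, $(p,p')=(3,4)$ and $\br=\ba=(1,2)$ give the Ising vacuum
character in the form $\sum_{m\in\Z}q^{4m^2-m}/(q^2;q^2)_\infty$.

\appendix

\section{The alternating-sign expression}

\subsection{Proof of Lemma \ref{DetLem}}

The argument combines Stanley's theory of $P$-partitions \cite{stanley}
with a cylindric determinant of the type found by Gessel and
Krattenthaler \cite{gk}.

The series $q^{wt(h)}/(q;q)_L$ is the sum of $q^{k_1+\cdots+k_L}$ over
all $k_1\ge\cdots\ge k_L\ge0$ with $k_i>k_{i+1}$ at each scoring vertex.
Consecutive segments never have the same label, and distinct labels have
distinct $\theta$. So the condition says that $\theta$ strictly decreases
along the segments that share a value of $k_i$. Let
$$C(z)=\prod_{j \bmod p'}(1+zU_j),$$
with the factors acting in order of decreasing $\theta_j$. Then
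$\chi^{p,p'}_{\ba,\bb,0}(L)/(q;q)_L$ is the limit, as $M\to\infty$, of
the coefficient of $\bb$ in $C(1)C(q)\cdots C(q^M)\ba$.

All this makes sense for $n=1$. In that case there is one path from $a$
to $b\ge a$, of weight $\sum_{j=a}^{b-1}(j-a)\epsilon_j$. So the limit is
$\Phi(a,b)$ with $x_j=q^j$.

Write $v_a$ for the height $a$ when $n=1$, and set $\zeta v_a=v_{a+p'}$.
The span of the $v_a$ is then free of rank $p'$ over
$K[\zeta^{\pm1}]$. Its $n$th exterior power over this ring has the
$K$-basis $v_{a_1}\wedge\cdots\wedge v_{a_n}$, indexed by the heights
$\ba$. In this basis, the $n$th exterior power of $1+zU_j$ is
$1+zU_j$. Hence the coefficient for general $n$ is the constant term of
an $n\times n$ minor of the operator for $n=1$. Letting $M\to\infty$
gives (\ref{FDef}).
\cqfd

\subsection{The limit of long paths}

Choose $J$ with $J(b+1)-J(b)=b\epsilon_b$. For $x_j=q^j$ and $b\ge a$,
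$$
\Phi(a,b)=q^{J(b)-J(a)-a(r(b)-r(a))}/(q;q)_{b-a}.
$$
The number $J_0=J(b+p')-J(b)-p'r(b)$ does not depend on $b$. Hence
$$
J(b+p'd)=J(b)+pp'\binom d2+d\,(p'r(b)+J_0).
$$
Put $r_k=r(b_k)$ and substitute into Lemma \ref{DetLem}. Up to a power of
$q$, we obtain the sum $\Theta$ of (\ref{CharDef}), with each term of the
expanded determinant multiplied by a $q$-multinomial coefficient. Now
add $p'M$ to every $b_k$ and let $M\to\infty$. Each multinomial tends to
$1/(q;q)_\infty^{n-1}$. If $r_1<\cdots<r_n<r_1+p$, the renormalised limit
is therefore $\chi^{p,p'}_{\br,\ba}$. Every such $\br$ arises, on taking
$b_k$ to be the least integer with $r(b_k)=r_k$.

\end{document}
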